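\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\pP}{\mathfrak{p}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exam}[The]{Example}

\begin{document}

\title[Real Higgs bundles of compact type]{Real Higgs bundles of compact type and fundamental groups of real projective varieties}
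\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Real Higgs bundle, character variety, non-abelian Hodge theory, anti-holomorphic involution, fundamental group.}

\begin{abstract}
Let $X$ be a smooth projective variety with an anti-holomorphic involution $\sigma$, and let $G$ be a real reductive group with maximal compact subgroup $K$. A representation of the orbifold fundamental group in $G$ attaches an involution of $G$ to each real point. We prove that if one of these involutions acts trivially on the Lie algebra of $K$, then the corresponding space of representations is homotopy equivalent to the space of representations in $K$. For semisimple groups without compact factors, these are the only involutions for which this holds on every $X$. Consequently, when real points exist, every linear representation of $\pi_1(X/\sigma)$ deforms to a unitary one. We also prove that if a component of the real locus carries a finite index subgroup of $\pi_1(X)$, then every complex linear representation of $\pi_1(X)$ has finite image.
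\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The character variety of a surface group in a non-compact Lie group $G$ is usually much richer, topologically, than the character variety in a maximal compact subgroup $K$. By the work of Hitchin \cite{Hi} and Simpson \cite{Si1}, the difference is accounted for by variations of Hodge structure, which appear as limits when the Higgs field is scaled to zero. Higher Teichm\"uller spaces are detected in this way. Biswas, Calvo and Garc\'ia-Prada \cite{BCG} established the non-abelian Hodge correspondence for real groups on a Klein surface, and proposed it as a means of finding such spaces in the presence of a real structure. In this article we determine which real structures exclude all of this additional topology. We work in every dimension, and the answer gives restrictions on the fundamental groups of real algebraic varieties.

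Let $X$ be a connected smooth complex projective variety, and let $\sigma$ be an anti-holomorphic involution of $X$ fixing a point $x$. Put $\pi=\pi_1(X,x)$. The \textbf{orbifold fundamental group} is
$$\Gamma\,=\,\pi\rtimes\langle r\rangle\,,$$
where $r$ has order two and acts on $\pi$ by $\sigma_*$. Let $G$ be a linear real reductive group, possibly disconnected, with maximal compact subgroup $K$. Complex reductive groups are included. For $\theta\in K$ with $\theta^2=1$, set
$$\Hom_\theta(\Gamma,G)\,=\,\{\rho\in\Hom(\Gamma,G)\,\mid\,\rho(r)=\theta\}\,.$$
The centralizer $G^\theta$ acts on this space, and we denote by $\Rr_\theta(G)$ the space of closed orbits. The character variety of $\Gamma$ in $G$ is a finite disjoint union of such spaces. We say that $\theta$ is of \textbf{compact type} if $\Ad(\theta)$ is the identity on the Lie algebra of $K$. The basic examples are the identity and the Cartan involution.

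Our main result is the following (see Sections \ref{sec:scaling} and \ref{sec:converse}).

\begin{The}\label{thA}\mbox{}
\begin{enumerate}
\item Let $\theta$ be of compact type. Then, for every $(X,\sigma,x)$, the inclusion
$$\Hom_\theta(\Gamma,K)\,\hookrightarrow\,\Hom_\theta(\Gamma,G)$$
is a $K^\theta$-equivariant homotopy equivalence, and $\Rr_\theta(K)$ is a strong deformation retract of $\Rr_\theta(G)$.
\item Assume that the Lie algebra of $G$ is semisimple without compact ideals, and that $\theta$ is not of compact type. Then there is a triple $(X,\sigma,x)$ for which some connected component of $\Hom_\theta(\Gamma,G)$ contains no representation with relatively compact image.
\end{enumerate}
\end{The}

The hypothesis in (1) concerns a single real point. No condition is imposed on the other components of the real locus, and singular and reducible points are included. In particular, a Klein surface has no higher Teichm\"uller space in which one oval is of compact type.

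The case $\theta=1$ applies to the quotient space $X/\sigma$.

\begin{The}\label{thB}
Assume that $\sigma$ has a fixed point, and let $\Lambda=\pi_1(X/\sigma)$.
\begin{enumerate}
\item For every $G$, the inclusion $\Hom(\Lambda,K)\hookrightarrow\Hom(\Lambda,G)$ is a $K$-equivariant homotopy equivalence. The character variety of $\Lambda$ in $G$ strongly deformation retracts onto $\Hom(\Lambda,K)/K$.
\item Either every finite-dimensional complex representation of $\Lambda$ has finite image, or $H^1(\Lambda,V)\neq0$ for some finite-dimensional unitary representation $V$.
\end{enumerate}
\end{The}

Thus $\Lambda$ behaves very differently from $\pi$. It is never a cocompact lattice in a non-compact simple Lie group, and if it has Kazhdan's property (T), then all its complex linear quotients are finite (Corollary \ref{cor:lattices}). Both statements fail for $\pi$, as compact Hermitian locally symmetric spaces show.

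Every closed manifold is a component of the real locus of a smooth projective variety, by the theorem of Nash \cite{Na} and resolution of singularities. The next result shows that the fundamental group can rarely be preserved in this process.

\begin{The}\label{thC}
Assume that, for some connected component $L$ of the real locus, the image of $\pi_1(L)$ has finite index in $\pi_1(X)$. Then every finite-dimensional complex representation of $\pi_1(X)$ has finite image, and $\pi_1(X)$ has property (T).
\end{The}

We do not know whether $\pi_1(X)$ itself must be finite in Theorem \ref{thC}. We also do not describe the topology of $\Rr_\theta(G)$ when $\theta$ is not of compact type.

We now comment on earlier work. Real structures on Higgs bundles are studied for curves in \cite{BS,BCG}, and in higher dimension in \cite{BGH,BHS}. Groups whose character varieties retract onto the compact ones are called \emph{flawed} by Florentino and Lawton, who ask which groups have this property \cite{FL2}. Known examples include free groups \cite{FL1,CFLO}, nilpotent groups \cite{Be} and their free products \cite{FL2}. Theorem \ref{thB} gives a geometric source of flawed groups. The idea of obtaining a retraction by scaling the Higgs field is used by Biswas and Florentino \cite{BF} for virtually nilpotent K\"ahler groups. Restrictions in the spirit of Theorem \ref{thC} are obtained in \cite{BMP} for affine varieties that are homotopy equivalent to their real locus.

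The harmonic metric of a Higgs bundle $(E,t\varphi)$ normally varies with $t$, and may degenerate as $t\to0$. The main point of our proof is that, for a real structure of compact type, \emph{its value at the real point does not move}. This is analogous to the absence of a stability condition in Donaldson's Dirichlet problem \cite{Do}, with the real locus playing the role of the boundary.

The article is organized as follows. Section \ref{sec:real} fixes the notation for real structures and spaces of representations. In Section \ref{sec:harmonic} we recall Simpson's framed correspondence, and replace $\Hom_\theta(\Gamma,G)$ by a homotopy equivalent space of framed harmonic bundles. In Section \ref{sec:scaling} we show that scaling contracts this space, which proves Theorem \ref{thA}(1). Section \ref{sec:converse} contains the proof of Theorem \ref{thA}(2). Theorems \ref{thB} and \ref{thC} are proved in Section \ref{sec:groups}.

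\section{Real structures}\label{sec:real}

\subsection{Real structures on projective varieties}

Let $\widetilde X$ be the universal cover of $X$, with base point $\widetilde x$ over $x$. The group $\Gamma$ consists of the lifts of $\mathrm{Id}_X$ and $\sigma$ to $\widetilde X$, and $r$ is the lift of $\sigma$ that fixes $\widetilde x$. A \textbf{reflection} is a non-trivial element of $\Gamma$ having a fixed point. Reflections lift $\sigma$ and have order two. They form finitely many conjugacy classes, since the real locus has finitely many components. By Armstrong's theorem \cite{Ar},
\begin{equation}\label{eq:armstrong}
\pi_1(X/\sigma)\,=\,\Gamma/\langle\text{reflections}\rangle\,.
\end{equation}
We fix a K\"ahler metric on $X$ for which $\sigma$ is an isometry.

\subsection{Involutions of real reductive groups}

By a \textbf{linear real reductive group} we mean a subgroup $G\subset\SL(N,\R)$ that is stable under transposition and has finite index in the group of real points of its Zariski closure $G_\CC\subset\SL(N,\CC)$. We put $K=G\cap\mathrm O(N)$, and write $\gG=\kK\oplus\pP$ for the decomposition of the Lie algebra into skew-symmetric and symmetric matrices. Then $G=\exp(\pP)K$, and every element of finite order is conjugate to an element of $K$.

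For an involution $\theta\in K$, superscripts $\pm$ denote the eigenspaces of $\Ad(\theta)$. We have $G^\theta=\exp(\pP^+)K^\theta$, and $\theta$ is of compact type if and only if $\kK^-=0$.

\begin{Exam}\label{ex:cartan}
Let $G_0$ be a real reductive group with Cartan involution $\tau$. The generator of $\Z/2\Z$ is of compact type in both $G_0\times\Z/2\Z$ and $G_0\rtimes_\tau\Z/2\Z$. These two groups correspond to the two signs in \cite{BCG}, when the conjugation $\sigma_G$ used there is the one defining $G_0$.

If $\gG$ is simple and non-compact, then $\pP$ is an irreducible $\kK$-module. Hence $\theta$ is of compact type exactly when $\Ad(\theta)$ is the identity or the Cartan involution.
\end{Exam}

\subsection{Spaces of representations}\label{sub:RS}

A choice of $m$ generators of $\pi$ embeds $\Hom_\theta(\Gamma,G)$ as a closed $G^\theta$-stable subset of $\mathrm{End}(\R^N)^m$. Let $\Mm$ be the set of its points that have minimal norm in their $G^\theta$-orbit. We use the following results of Richardson and Slodowy \cite{RS}.
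\begin{itemize}
\item The closed orbits are the orbits of the semisimple representations. They are also the orbits that meet $\Mm$.
\item Each closed orbit meets $\Mm$ in one $K^\theta$-orbit, and $\Mm/K^\theta\to\Rr_\theta(G)$ is a homeomorphism.
\item There is a $K^\theta$-equivariant deformation retraction of $\Hom_\theta(\Gamma,G)$ onto $\Mm$. Its end map $\kappa$ sends every point into the closure of its orbit.
\end{itemize}
The first statement is usually made for $G$-orbits in $\Hom(\Gamma,G)$. It applies here because $G\times_{G^\theta}\Hom_\theta(\Gamma,G)$ is open and closed in $\Hom(\Gamma,G)$. Note that a representation of $\Gamma$ is semisimple if and only if its restriction to $\pi$ is.

\section{Real harmonic bundles and the non-abelian Hodge correspondence}\label{sec:harmonic}

\subsection{Framed harmonic bundles}

Let $\Pp$ be the symmetric space of positive Hermitian $N\times N$ matrices, with the action $g\cdot h=(g^{-1})^*hg^{-1}$. A \textbf{harmonic metric} for $\rho:\pi\to\GL(N,\CC)$ is an equivariant harmonic map $\widetilde X\to\Pp$. It splits the flat connection as $\nabla+\psi$, with $\nabla$ unitary and $\psi=\varphi+\varphi^*$ self-adjoint, where $\varphi$ has type $(1,0)$. The operator $\nabla^{0,1}$ and the form $\varphi$ define a Higgs bundle $(E,\varphi)$. We recall the following facts from \cite{Co} and \cite[Section 1]{Si1}.
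\begin{enumerate}
\item[(H1)] A flat bundle has a harmonic metric if and only if it is semisimple. A Higgs bundle arises from a harmonic metric if and only if it is polystable with vanishing rational Chern classes.
\item[(H2)] Corresponding flat and Higgs bundles have the same harmonic metrics. If $h$ is one of them, the others are the metrics $he^S$, with $S$ a flat $h$-self-adjoint endomorphism. All of them give the same $\nabla$ and $\psi$.
\item[(H3)] The correspondence respects duals and tensor products. The flat sections are the holomorphic sections annihilated by $\varphi$.
\end{enumerate}
By (H2), a harmonic metric is determined by its value at $\widetilde x$, and these values form a closed convex subset of $\Pp$.

The orbits
$$G\cdot1=\exp(\pP)\qquad\text{and}\qquad G_\CC\cdot1=\exp(\pP\oplus\sqrt{-1}\,\kK)$$
are closed and convex in $\Pp$. The nearest point projection onto either orbit is equivariant under the corresponding group and does not increase energy. Since harmonic maps to $\Pp$ are the energy minimizers, we obtain:
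\begin{enumerate}
\item[(H4)] Let $G'$ be $G$ or $G_\CC$. A semisimple representation in $G'$ has a harmonic metric with values in $G'\cdot1$. Any of its harmonic metrics with value $1$ at $\widetilde x$ takes values in $G'\cdot1$.
\end{enumerate}

Let $R_\Dol$ be Simpson's quasi-projective fine moduli scheme of triples $(E,\varphi,\beta)$. Here $(E,\varphi)$ is a semistable Higgs bundle of rank $N$ with vanishing rational Chern classes, and $\beta:E_x\to\CC^N$ is a frame. Let
$$\Hh\,\subset\,\Hom(\pi,\GL(N,\CC))\qquad\text{and}\qquad\Hh_\Dol\,\subset\,R_\Dol$$
be the subsets of objects that have a harmonic metric with value $1$ at the base point.

\begin{The}[{Simpson, \cite[Theorem 6.11 and Section 7]{Si2}}]\label{th:simpson}
The correspondence gives a homeomorphism $\Hh\cong\Hh_\Dol$. The map from $\Hh$ to the $\GL(N,\CC)$-character variety of $\pi$ is proper. The map on $\Hh_\Dol$ given by the characteristic polynomial of $\varphi$ is also proper.
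\end{The}

\subsection{The reality conditions}

We view $\Hom_\theta(\Gamma,G)$ as a closed subset of $\Hom(\pi,\GL(N,\CC))$ by restriction, and define
$$\Hh_\theta\,=\,\Hh\cap\Hom_\theta(\Gamma,G)\,.$$
Its points are fixed by the two involutions
$$a(\rho)=\overline\rho\,,\qquad b(\rho)=\theta\,(\rho\circ\sigma_*)\,\theta^{-1}$$
of $\Hh$. Conversely, a point of $\Hh$ that is fixed by $b$ and takes values in $G$ lies in $\Hh_\theta$. On framed Higgs bundles we define
\begin{align*}
A(E,\varphi,\beta)&=(E^\vee,\ \varphi^t,\ \beta^\vee)\,,\\
B(E,\varphi,\beta)&=(\sigma^*\overline E^{\,\vee},\ \sigma^*\overline\varphi^{\,t},\ \theta\circ\overline\beta^{\,\vee})\,,
\end{align*}
where $\beta^\vee$ is the dual frame. The second formula uses $\sigma(x)=x$.

\begin{Lem}\label{lem:AB}
The operations $A$ and $B$ commute with multiplication of $\varphi$ by real numbers. They carry a harmonic metric with value $h$ at $x$ to harmonic metrics with values $\overline h^{\,-1}$ and $\theta h^{-1}\theta^{-1}$, respectively. On $\Hh_\Dol\cong\Hh$ they agree with $a$ and $b$.
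\end{Lem}

\begin{proof}
The first assertion is clear. Let $V$ be a flat bundle with a harmonic metric, and let $(E,\varphi)$ be its Higgs bundle. The induced metrics on $\overline V$ and $\sigma^*V$ are harmonic.

The metric identifies $\overline V$ with $V^\vee$. This carries $\overline\nabla$ to the dual connection and $\overline\psi$ to $\psi^t$. So the Higgs bundle of $\overline V$ is $(E^\vee,\varphi^t)$, with the dual metric.

Since $\sigma$ exchanges the types $(1,0)$ and $(0,1)$, the Higgs bundle of $\sigma^*V$ is given by $\sigma^*\nabla^{1,0}$ and $\sigma^*\varphi^*$. The metric identifies it with $(\sigma^*\overline E^{\,\vee},\sigma^*\overline\varphi^{\,t})$.

The dual metric has matrix $\overline h^{\,-1}$ in the frame $\beta^\vee$, and the conjugate dual metric has matrix $h^{-1}$ in the frame $\overline\beta^{\,\vee}$. Changing the frame by $\theta$ conjugates both this matrix and the monodromy by $\theta$. Finally, if $h=1$, the identifications above respect the frames.
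\end{proof}

\subsection{Comparison with the space of all representations}

The next proposition holds for every involution $\theta$.

\begin{Pro}\label{pro:compare}
The inclusion $\Hh_\theta\hookrightarrow\Hom_\theta(\Gamma,G)$ is a $K^\theta$-equivariant homotopy equivalence. It induces a homeomorphism $\Hh_\theta/K^\theta\cong\Rr_\theta(G)$.
\end{Pro}

\begin{proof}
By Section \ref{sub:RS}, it suffices to show that $\kappa:\Hh_\theta\to\Mm$ is a homeomorphism. Points of $\Hh_\theta$ have closed orbits, so $\kappa$ keeps each of them in its orbit.

First we show that every closed orbit meets $\Hh_\theta$. Let $\rho\in\Hom_\theta(\Gamma,G)$ be semisimple. The values at $\widetilde x$ of its harmonic metrics meet $G\cdot1$ in a non-empty closed convex set. This set is stable under $\theta$, because $\theta\cdot(u\circ r)$ is a harmonic metric whenever $u$ is. It therefore contains a fixed point of $\theta$, which has the form $g\cdot1$ with $g\in\exp(\pP^+)$. Then $g^{-1}\rho g\in\Hh_\theta$.

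Next, suppose that $\rho$ and $g^{-1}\rho g$ both lie in $\Hh_\theta$, where $g=e^Sk$ with $S\in\pP^+$ and $k\in K^\theta$. Then $1$ and $g\cdot1=e^{-2S}$ are both values of harmonic metrics for $\rho$. By (H2), $S$ commutes with $\rho$, and so $g^{-1}\rho g=k^{-1}\rho k$. Hence each closed orbit meets $\Hh_\theta$ in exactly one $K^\theta$-orbit. Taking $g$ in the stabilizer $Z_\rho\subset G^\theta$ of $\rho$, we also see that $Z_\rho$ inherits the Cartan decomposition. Thus $K_\rho=Z_\rho\cap K$ is a maximal compact subgroup of $Z_\rho$.

It follows that $\kappa$ is a bijection on $K^\theta$-orbits. By equivariance, $K_\rho\subset K_{\kappa(\rho)}$. The latter is a compact subgroup of a conjugate of $Z_\rho$, so it is conjugate to a subgroup of $K_\rho$. Comparing dimensions and numbers of components gives $K_\rho=K_{\kappa(\rho)}$. Therefore $\kappa:\Hh_\theta\to\Mm$ is a continuous bijection. It is proper, since its composition with the map to the character variety of $\pi$ is proper by Theorem \ref{th:simpson}. So it is a homeomorphism.
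\end{proof}

\section{Scaling real Higgs bundles of compact type}\label{sec:scaling}

Throughout this section $\theta$ is of compact type. We identify $\Hh$ with $\Hh_\Dol$.

\subsection{The harmonic metric at the real point}

\begin{Pro}\label{pro:pinned}
If $(E,\varphi,\beta)\in\Hh_\theta$, then $(E,t\varphi,\beta)\in\Hh_\theta$ for every $t>0$.
\end{Pro}

\begin{proof}
The Higgs bundle $(E,t\varphi)$ is polystable with vanishing Chern classes. By (H1) and (H2) it determines a semisimple flat connection. Let $\rho_t$ be its monodromy in the frame $\beta$.

The reductive group $G_\CC$ is the pointwise stabilizer of its invariants in the mixed tensor powers of $\CC^N$ \cite[Proposition 3.1]{De}. Each invariant extends to a flat section for $\rho_1$. By (H3), this section is holomorphic and annihilated by $\varphi$, and hence by $t\varphi$. So it is flat for $\rho_t$. This proves that $\rho_t(\pi)\subset G_\CC$.

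Let $C$ be the set of points of $G_\CC\cdot1$ that are values at $x$ of harmonic metrics for $(E,t\varphi,\beta)$. It is non-empty by (H4), and closed and convex by (H2). The triple $(E,\varphi,\beta)$ is fixed by $A$ and $B$, and therefore so is $(E,t\varphi,\beta)$. By Lemma \ref{lem:AB}, the set $C$ is stable under the commuting isometric involutions
$$h\,\longmapsto\,\overline h^{\,-1}\,,\qquad h\,\longmapsto\,\theta h^{-1}\theta^{-1}\,.$$
Cartan's fixed point theorem gives a point of $C$ fixed by both. Write it as
$$h=\exp(P+\sqrt{-1}\,Q)\,,\qquad P\in\pP,\quad Q\in\kK\,.$$
Invariance under the first involution gives $P=0$. Invariance under the second then gives $Q\in\kK^-=0$. Thus $1\in C$, which means that $(E,t\varphi,\beta)\in\Hh_\Dol$.

By Lemma \ref{lem:AB}, $\rho_t$ is fixed by $a$ and $b$. In particular it takes values in the real points of $G_\CC$. By Theorem \ref{th:simpson}, it depends continuously on $t$. Since $G$ is open and closed in that group of real points, $\rho_t(\pi)\subset G$. Hence $\rho_t\in\Hh_\theta$.
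\end{proof}

\subsection{Nilpotent Higgs fields}

\begin{Pro}\label{pro:nilpotent}
Let $(E,\varphi,\beta)\in\Hh_\theta$. If $\varphi(v)$ is nilpotent for every tangent vector $v$, then $\varphi=0$.
\end{Pro}

\begin{proof}
Let $u$ be the harmonic metric with $u(\widetilde x)=1$. It takes values in $G\cdot1$ by (H4). The harmonic metric $\theta\cdot(u\circ r)$ has the same value at $\widetilde x$, so
$$u\circ r\,=\,\theta\cdot u\,.$$

Let $y$ be a point of the fixed submanifold $\widetilde L$ of $r$. Then $u(y)$ is fixed by $\theta$. After translating by an element of $G^\theta$, we may assume that $u(y)=1$. At $y$, the form $\psi$ is then a constant multiple of $du$, with values in $\pP$. For $v\in T_y\widetilde L$ we have $dr(v)=v$ and $dr(Jv)=-Jv$, where $J$ is the complex structure. Hence $\psi(v)\in\pP^+$ and $\psi(Jv)\in\pP^-$, and so
$$[\psi(v),\psi(Jv)]\,\in\,\kK^-\,=\,0\,.$$
Therefore
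$$\varphi(v)\,=\,\tfrac12\bigl(\psi(v)-\sqrt{-1}\,\psi(Jv)\bigr)$$
is a normal endomorphism. Being nilpotent, it is zero.

The space $T_y\widetilde L$ spans $T_y\widetilde X$ over $\CC$, so the holomorphic section $\varphi$ vanishes along $\widetilde L$. Near $\widetilde x$, this submanifold is $\R^n\subset\CC^n$ in suitable holomorphic coordinates. The identity theorem gives $\varphi=0$.
\end{proof}

\subsection{The retraction}

\begin{The}\label{th:retraction}
For every $(E,\varphi,\beta)\in\Hh_\theta$, the vector bundle $E$ is polystable. The formula
\begin{equation}\label{eq:flow}
\bigl(t,(E,\varphi,\beta)\bigr)\,\longmapsto\,(E,t\varphi,\beta)\,,\qquad 0\le t\le1\,,
\end{equation}
defines a $K^\theta$-equivariant strong deformation retraction of $\Hh_\theta$ onto $\Hom_\theta(\Gamma,K)$.
\end{The}

\begin{proof}
The points $p_t=(E,t\varphi,\beta)$, for $0<t\le1$, lie in $\Hh_\theta$ by Proposition \ref{pro:pinned}. Their characteristic polynomials are bounded, and $\Hh_\theta$ is closed in $\Hh$. By Theorem \ref{th:simpson}, there is a sequence $t_j\to0$ such that $p_{t_j}$ converges to some $p_0=(E_0,\varphi_0,\beta_0)\in\Hh_\theta$.

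The field $\varphi_0$ is nilpotent, so it vanishes by Proposition \ref{pro:nilpotent}. Thus $p_0$ lies in the open subset $R^0\subset R_\Dol$ on which the underlying vector bundle is semistable. So does $p_{t_j}$ for large $j$, and hence $E$ is semistable. This proves that $\Hh_\theta\subset R^0$.

On $R^0$, scaling extends to a morphism $\CC\times R^0\to R_\Dol$. Hence \eqref{eq:flow} is continuous up to $t=0$, and $(E,0,\beta)=p_0\in\Hh_\theta$. In particular $E$ is polystable.

A point of $\Hh_\theta$ has zero Higgs field exactly when its harmonic metric is the constant map $1$, that is, when it lies in $\Hom_\theta(\Gamma,K)$. Such points are fixed by \eqref{eq:flow}. The group $K^\theta$ acts by changing the frame, which commutes with scaling.
\end{proof}

Theorem \ref{thA}(1) follows from Theorem \ref{th:retraction} and Proposition \ref{pro:compare}.

\begin{Exam}
Let $X$ be the double of a surface of genus $g$ with one boundary component. Then $\Gamma$ is generated by $a_1,b_1,\dots,a_g,b_g$ and an involution $r$, subject to the relation that $r$ commutes with $\prod[a_i,b_i]$. Take $G=G_0\rtimes_\tau\Z/2\Z$ as in Example \ref{ex:cartan}, and let $K_0=G_0^\tau$. Theorem \ref{thA} shows that the inclusion
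$$K_0^{2g}\,\hookrightarrow\,\Bigl\{(A_i,B_i)\in G_0^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]\in K_0\Bigr\}$$
is a homotopy equivalence, for every real reductive group $G_0$.
\end{Exam}

\section{Involutions that are not of compact type}\label{sec:converse}

Let $\SL^\pm(2,\R)$ be the group of real matrices of determinant $\pm1$. It acts on the upper half plane $\mathbb H$, and $r=\mathrm{diag}(1,-1)$ acts by $z\mapsto-\overline z$. We need a real version of the Godeaux--Serre construction \cite{Se}.

\begin{Lem}\label{lem:serre}
Every discrete cocompact subgroup $\Gamma\subset\SL^\pm(2,\R)$ containing $r$ is the orbifold fundamental group of a triple $(X,\sigma,x)$, with $r$ as the distinguished reflection.
\end{Lem}

\begin{proof}
Let $\Gamma^+=\Gamma\cap\SL(2,\R)$. By Selberg's lemma there is a torsion-free subgroup $\pi_0\subset\Gamma^+$ that is normal and of finite index in $\Gamma$. Put $F=\Gamma/\pi_0$ and $F^+=\Gamma^+/\pi_0$.

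Let $F$ act on $\mathbb P=\mathbb P(\CC[F]^{\oplus3})$ by permuting the coordinates, followed by complex conjugation for elements outside $F^+$. The locus where $F^+$ does not act freely has codimension at least three. The fixed set of $r$ is Zariski dense in $\mathbb P$, so it contains a point $y$ outside that locus.

The projective variety $\mathbb P/F^+$ has a real structure induced by $r$. Embed it by invariant polynomials of a suitable degree, and cut it by $\dim\mathbb P-2$ general real hyperplanes through the image of $y$. By Bertini's theorem, the inverse image $Y\subset\mathbb P$ of this section is a smooth complete intersection surface on which $F^+$ acts freely. It is stable under $F$ and contains $y$. It is simply connected by the Lefschetz theorem.

The variety $X=((\mathbb H/\pi_0)\times Y)/F^+$ is smooth and projective, with universal cover $\mathbb H\times Y$ and deck group $\Gamma^+$. The element $r$ induces an anti-holomorphic involution of $X$, and it fixes $(\sqrt{-1},y)$.
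\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}(2)]
Since $\gG$ is semisimple without compact ideals, $\kK=[\pP,\pP]$. So $[\pP^+,\pP^-]=\kK^-\ne0$. Choose $P\in\pP^+$ that acts non-trivially on $\gG^-$. The operator $\mathrm{ad}(P)$ is diagonalizable over $\R$, so it has an eigenvector $e\in\gG^-$ with non-zero eigenvalue. Such an element $e$ is nilpotent.

By the Jacobson--Morozov theorem, $e$ belongs to an $\mathfrak{sl}_2$-triple $(h,e,f)$ in $\gG$. The components $h^+\in\gG^+$ and $f^-\in\gG^-$ satisfy $[h^+,e]=2e$ and $h^+=[e,f^-]$. Morozov's lemma therefore completes $(h^+,e)$ to a triple, whose third element may be replaced by its component in $\gG^-$. As $G$ is linear, this triple integrates to a homomorphism
$$\rho\,:\,\SL^\pm(2,\R)\,\longrightarrow\,G\,,\qquad\rho(r)=\theta\,,$$
which is non-trivial on $\SL(2,\R)$.

Put $p=10N$ and $q=10Np$. Take a hyperbolic triangle with angles $\pi/p$, $\pi/q$, $\pi/q$ and one side on the imaginary axis. Let $\Gamma\subset\SL^\pm(2,\R)$ be the inverse image of its reflection group, and realize $\Gamma$ by Lemma \ref{lem:serre}. The rotations about the vertices lift to elements $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ of finite order, with $\gamma_1\gamma_2\gamma_3=\pm1$. The eigenvalues of $\gamma_1$ are $e^{\pm\pi\sqrt{-1}/p}$, and those of $\gamma_2$ and $\gamma_3$ are $e^{\pm\pi\sqrt{-1}/q}$.

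Suppose that the component of $\rho|_\Gamma$ contains a representation $\rho'$ with relatively compact image. Eigenvalues of elements of finite order are constant on components. The weights of $\rho$ are integers of absolute value less than $N$, and are not all zero. In the operator norm of a $\rho'$-invariant inner product we therefore have
$$\frac2p\,\le\,\|\rho'(\gamma_1)-1\|\,\le\,\frac{\pi N}p\,,\qquad \|\rho'(\gamma_i)-1\|\,\le\,\frac{\pi N}q\quad(i=2,3)\,.$$
The matrix $\rho'(\gamma_1\gamma_2\gamma_3)$ has square $1$ and lies at distance less than $1$ from the identity, so it is the identity. Hence $\|\rho'(\gamma_1)-1\|\le2\pi N/q<2/p$, a contradiction.
\end{proof}

\section{Fundamental groups of real varieties}\label{sec:groups}

\subsection{Quotients by reflections}

Let $W\subset\Gamma$ be the normal subgroup generated by a set of reflections containing $r$, and put $\Lambda=\Gamma/W$. By \eqref{eq:armstrong}, the group $\pi_1(X/\sigma)$ has this form. We prove Theorem \ref{thB} for every such $\Lambda$.

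\begin{Lem}\label{lem:half}
For every finite-dimensional unitary representation $V$ of $\Lambda$,
$$\dim H^1(X,V)\,=\,2\dim H^1(\Lambda,V)\,.$$
\end{Lem}

\begin{proof}
The group $W$ is generated by elements of order two, so $\Hom(W,V)=0$. Hence
$$H^1(\Lambda,V)\,=\,H^1(\Gamma,V)\,=\,H^1(\pi,V)^r\,.$$
On $H^1(\pi,V)=H^1(X,V)=H^{1,0}\oplus H^{0,1}$, the element $r$ acts by the $\CC$-linear involution $\sigma^*$. This exchanges the two summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(1) The identity is isolated among the elements of $G$ with square $1$, and there are finitely many conjugacy classes of reflections. So $\Hom(\Lambda,G)$ is an open, closed and $G$-stable subset of $\Hom_1(\Gamma,G)$. The assertion follows by restricting the homotopies of Theorem \ref{thA}(1), with $\theta=1$, to this subset.

(2) Assume that $H^1(\Lambda,V)=0$ for every finite-dimensional unitary $V$. By (1), any $\rho:\Lambda\to\GL(n,\CC)$ lies in the connected component of a unitary representation $\rho_0$. The orbit of $\rho_0$ is closed. It is also open, by Weil's criterion \cite{We2}, because $H^1(\Lambda,\mathrm{End}\,\rho_0)=0$. Hence $\rho$ is conjugate to $\rho_0$. Thus every finite-dimensional complex representation of $\Lambda$ is unitarizable, and it suffices to treat an irreducible $\rho$.

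The map $\pi\to\Lambda$ is surjective, so $\rho$ defines an irreducible local system on $X$. Its determinant has finite order, since $H^1(\Lambda,\CC)=0$. Lemma \ref{lem:half} gives $H^1(X,\mathrm{End}\,\rho)=0$. Esnault and Groechenig \cite[Theorem 1.1]{EG} prove that an irreducible local system on a smooth projective variety with these two properties is integral. That is, it comes from a local system of finitely generated projective modules over the ring of integers of a number field.

So $\Lambda$ acts on a lattice whose complexification is the sum of the Galois conjugates of $\rho$. Each of these is a representation of $\Lambda$, and hence is unitarizable. The image of $\Lambda$ in the automorphism group of the lattice is therefore discrete and relatively compact. So it is finite.
\end{proof}

\begin{Cor}\label{cor:lattices}
Assume that $\sigma$ has a fixed point, and let $\Lambda=\pi_1(X/\sigma)$.
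\begin{enumerate}
\item If $\Lambda$ has property (T), then all its finite-dimensional complex representations have finite image.
\item Let $G$ be a non-trivial connected semisimple Lie group with trivial center and no compact factors. Then $\Lambda$ is not isomorphic to a cocompact lattice in $G$. If $G$ has real rank at least two, then $\Lambda$ is not isomorphic to an irreducible lattice in $G$.
\end{enumerate}
\end{Cor}

\begin{proof}
Property (T) implies the vanishing of $H^1$ with unitary coefficients, which gives (1).

For (2), note first that a finite index subgroup of $\Lambda$ is a group of the same kind. Indeed, its inverse image $\Gamma'\subset\Gamma$ contains all reflections, and is the orbifold fundamental group of $\widetilde X/(\Gamma'\cap\pi)$. We may therefore assume that $\Lambda$ is a product of torsion-free irreducible lattices $\Lambda_i\subset G_i$.

Apply Theorem \ref{thB}(1) to $\Lambda\to\Lambda_1\subset G_1$, and restrict the resulting deformation to $\Lambda_1$. This deforms the inclusion of $\Lambda_1$ to a representation with relatively compact image. If $G_1=\mathrm{PSL}(2,\R)$, the Euler number forbids such a deformation. Otherwise the inclusion is locally rigid \cite{We1,Ma}, and its orbit is closed by the Borel density theorem. So its component consists of its conjugates, which is again a contradiction.
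\end{proof}

\begin{Rem}
The real point cannot be dispensed with. If $X$ is a curve of genus at least two and $\sigma$ acts freely, then $\pi_1(X/\sigma)$ is a cocompact lattice in $\mathrm{PGL}(2,\R)$, and its Teichm\"uller component contains no representation with relatively compact image.
\end{Rem}

\subsection{The fundamental group of the real locus}

\begin{proof}[Proof of Theorem \ref{thC}]
Take $x\in L$. The image of $\pi_1(L,x)$ commutes with $r$, so the centralizer $\pi'$ of $r$ in $\pi$ has finite index. Both conclusions pass from $\pi'$ to $\pi$. After replacing $X$ by $\widetilde X/\pi'$, we may assume that $\Gamma=\pi\times\langle r\rangle$.

Then $\pi=\Gamma/W$ with $W=\langle r\rangle$. For a finite-dimensional unitary representation $V$, Lemma \ref{lem:half} reads
$$\dim H^1(\pi,V)\,=\,2\dim H^1(\pi,V)\,,$$
so $H^1(\pi,V)=0$. By Theorem \ref{thB}(2), in the form proved above, every finite-dimensional complex representation of $\pi$ has finite image.

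Now let $V$ be a unitary representation of $\pi$ on a Hilbert space. The reduced cohomology $\overline H{}^1(\pi,V)$ is the space of harmonic $V$-valued $1$-forms on $X$, and this space splits into types (see \cite{Mo}). The involution $\sigma^*$ exchanges the two types. It also acts as the identity, because $r$ centralizes $\pi$. Hence $\overline H{}^1(\pi,V)=0$. A finitely generated group whose reduced first cohomology vanishes for all unitary representations has property (T) \cite{Sh}.
\end{proof}

\end{document}
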